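\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\xo}{X^\omega}
\newcommand{\gr}{\Gamma}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\pol}{\mathrm{Pol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\textbf{A short proof of the growth bound for\\ Schreier graphs of polynomial automata}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of I.~Bondarenko states that the orbital Schreier graphs of a group generated by a
polynomial automaton of degree $m$ have growth at most $A^{(\log n)^{m+1}}$. We give a short
self-contained proof. Cutting a word of $n$ generators in half shows that it changes only
$O((\log n)^{m+1})$ times while reading an infinite sequence, and the image of the sequence can
be recovered from a bounded amount of information per change. The method also applies to
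automata with a contracting subautomaton and to Hanoi graphs.\\

\noindent \textbf{Mathematics Subject Classification 2020}: 20F65, 05C25, 20F69

\vspace{0.1cm}\noindent \textbf{Keywords}: polynomial automaton, Schreier graph,
subexponential growth.
\end{abstract}

\section{Introduction}

Let $G$ be the group generated by a finite invertible automaton over an alphabet $X$. It acts on
the space $\xo$ of infinite sequences. Joining each point of an orbit $G(w)$ to its images under
the generators, we obtain the orbital Schreier graph $\gr_w$. We are interested in the number of
vertices in the ball $B(w,n)$ of radius $n$ around $w$ in this graph.

For contracting groups this number is bounded by a polynomial in $n$ \cite{BG,Nek05}. Groups
generated by the polynomial automata of S.~Sidki \cite{Sidki} need not be contracting, and already
a three-state example has Schreier graphs of intermediate growth \cite{BH,BCDN}. V.~Nekrashevych
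\cite{Nek10} conjectured that the growth is subexponential for every polynomial automaton.
I.~Bondarenko \cite{Bon12} proved the conjecture in the following form, and showed that the
exponent $m+1$ cannot be lowered. (Logarithms are binary.)

\begin{theorem}[Bondarenko]\label{thm_main}
Suppose that $G$ is generated by a polynomial automaton of degree $m$ or, more generally, is a
finitely generated subgroup of $\pol(m)$. Then there is a constant $A$ such that
\[
|B(w,n)|\leq A^{(\log n)^{m+1}}\qquad\text{for all } w\in\xo \text{ and } n\geq 2.
\]
\end{theorem}

The proof in \cite{Bon12}, which is the only one we know of, has three stages. First, the cycles in
the complete automaton of the group are described by means of extremal presentations of its
elements. Next comes a weak contraction lemma, which bounds the time a product of generators needs
to reach a cycle or to lose degree. It is proved by a nested induction, which treats products of
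two blocks, then of three, and then of arbitrarily many. Finally, another induction on the degree,
with cases depending on the tail of $w$, converts this lemma into a bound on balls. The later paper
\cite{Bon24} relies on the same lemma, and \cite{Bon14} adapts the merging of blocks to the Hanoi
Towers groups.

Our purpose is to give a simpler proof. Instead of measuring the time that a word in the generators
needs to reach a cycle, we count \emph{all the steps at which it changes} while reading a sequence.
A word changes only when one of its two halves does. Since a bound on the number of changes holds
for every input, we never have to examine how the halves interact, and one induction on the length
suffices (Lemma~\ref{lemma_jumps}). Since it covers the whole infinite sequence, the theorem follows
by direct counting.

Several ingredients are taken from \cite{Bon12}: the passage to a power of the alphabet, the
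treatment of restrictions as words (see also \cite{Bon14}), and the observation stated below as
Lemma~\ref{lemma_drop}. Grouping factors in pairs is also used there, and goes back to the theory of
contracting groups. The new points are the recursion for the number of changes and the encoding of
the points of a ball. Everything we need is proved here.

Section~\ref{sec_defs} fixes notation, and Section~\ref{sec_proof} contains the entire proof of
Theorem~\ref{thm_main}. The last two sections, which are not needed for it, show that the same
method gives the other two upper bounds on growth in \cite{Bon12}.

\section{Automata and Schreier graphs}\label{sec_defs}

Our notation follows \cite{Bon12,Nek05}.

\vspace{0.2cm}\textbf{Automata.} An \textit{automaton} over a finite alphabet $X$ is a finite
directed graph $S$ which has, for every state (vertex) $s$ and every letter $x\in X$, one arrow
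$s\to s|_x$ that \textit{reads} $x$ and \textit{writes} a letter $s(x)$. We require each map
$x\mapsto s(x)$ to be a permutation of $X$. For $w\in\xo$ exactly one infinite path from $s$ reads
$w$, and $s(w)$ denotes the sequence written along it. Thus the states are permutations of $\xo$,
and they generate a group. Exchanging the letters read and written on all arrows gives the
\textit{inverse automaton}, whose states are the inverse permutations. We assume that there is a
\textit{trivial state} $e$, with $e|_x=e$ and $e(x)=x$ for all $x$.

To \textit{pass to the alphabet} $X^L$ means to keep the states and to take the paths of length $L$
as the new arrows. This does not affect the action on $\xo=(X^L)^\omega$.

\vspace{0.2cm}\textbf{Polynomial automata.} Cycles are simple and directed, and parallel arrows give
different cycles. A cycle is \textit{nontrivial} if it is not a loop at $e$. An automaton is
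\textit{polynomial of degree} $m$ if its nontrivial cycles are pairwise disjoint and the largest
number of them met by one path is $m+1$. The transformations defined by states of polynomial
automata of degree at most $m$ form the group $\pol(m)$.

\vspace{0.2cm}\textbf{Words.} The set $S^n$ of words of length $n$ in the states is again an
automaton, by the rules
\begin{equation}\label{eqn_product}
(gh)(x)=g(h(x)),\qquad (gh)|_x=g|_{h(x)}\,h|_x .
\end{equation}
A word acts on $\xo$ as the composition of its entries. Words are compared entry by entry: we use no
relations of the group, and do not even delete $e$. An arrow which is not a loop is called a
\textit{jump}.

\vspace{0.2cm}\textbf{Schreier graphs.} If the generators of $G$ and their inverses are among the
states of $S$, then, padding words with $e$, we see that the balls of $\gr_w$ satisfy
\begin{equation}\label{eqn_ball}
B(w,n)\subset\{g(w): g\in S^{2^k}\}\qquad\text{whenever } n\leq 2^k .
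\end{equation}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

Take polynomial automata of degree at most $m$ that contain the generators of $G$, together with
their inverses, and glue them along $e$. We get a polynomial automaton $S$ of degree at most $m$ for
which \eqref{eqn_ball} holds. Pass to the alphabet $X^L$, where $L$ is a common multiple of the
lengths of all cycles, and call it $X$ again. Since the nontrivial cycles are disjoint, a path
between two states of such a cycle can only run around that cycle, and so it is closed if $L$
divides its length. Hence the degree does not increase, and now \textit{a path in $S$ never returns
to a state it has left, and every state other than $e$ has at most one loop.}

The \textit{rank} of a state $s$ is the largest number of nontrivial loops met by a path from $s$,
each loop counted once. It lies between $0$ and $m+1$ and never increases along arrows. It decreases
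along every jump from a state that has a loop, because this loop can no longer be reached. The rank
of a word is the largest rank of its entries; it does not increase along arrows either.

\begin{lemma}\label{lemma_drop}
If a word $g\in S^n$ has a loop, then every jump from $g$ decreases the rank.
\end{lemma}
\begin{proof}
Let $g=s_1\ldots s_n$, and suppose that the loop reads $x$ and the jump reads $y\neq x$. Along these
two arrows the entry $s_i$ reads the letters $(s_{i+1}\ldots s_n)(x)$ and $(s_{i+1}\ldots s_n)(y)$,
which are different because words permute $X$. On the first letter $s_i$ follows a loop. If
$s_i\neq e$, it has no other loop, so on the second letter it jumps and its rank decreases. There is
at least one such entry, since $g$ has a jump, and the remaining entries have rank $0$.
\end{proof}

\begin{lemma}\label{lemma_jumps}
Every path starting at a word of length $2^k$ and rank at most $r$ contains fewer than
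$|S|(2k+1)^r$ jumps.
\end{lemma}
\begin{proof}
We use induction on $k$, for all $r\geq 0$ at once. The case $k=0$ holds because a path in $S$ never
returns to a state it has left. Assume the statement for $k$, and put $N_r=|S|(2k+1)^r$ for
$r\geq 0$ and $N_{-1}=0$.

Consider an infinite path from a word $gh$ of rank at most $r$, where $g,h\in S^{2^k}$. By
\eqref{eqn_product} each of the two halves moves along a path in $S^{2^k}$, and the whole word jumps
only when one of the halves does.

Each half makes fewer than $N_r$ jumps, so one of its first $N_r$ steps is a loop. By
Lemma~\ref{lemma_drop} its first jump after this loop, if there is one, leads to a word of rank at
most $r-1$ (in particular $r\geq 1$), and fewer than $N_{r-1}$ further jumps follow. Thus each half
jumps at most $N_{r-1}$ times from step number $N_r$ on. Adding the first $N_r-1$ steps, we see that
the number of jumps of the whole word is less than
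\[
N_r+2N_{r-1}\leq |S|(2k+3)^r .
\]
Indeed, the left side is $|S|$ for $r=0$, and is $|S|(2k+3)(2k+1)^{r-1}$ for $r\geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Define the \textit{type} of a word $h$ to be the pair consisting of the permutation $x\mapsto h(x)$
and the set $\{x\in X: h|_x=h\}$. There are at most $c=|X|!\,2^{|X|}$ types.

Fix $w\in\xo$ and $n\geq 2$, and put $k=\lceil\log n\rceil$ and $N=|S|(2k+1)^{m+1}$. For
$g\in S^{2^k}$, follow the path from $g$ that reads $w$, and list the type of $g$ and then the type
of the word reached by each jump. By Lemma~\ref{lemma_jumps} the list has at most $N$ terms. Pad it
arbitrarily to length $N$.

This list determines $g(w)$. Namely, start at its first term and go through the letters of $w$.
Apply the current permutation to the letter, and then advance to the next term if the letter was not
in the current set. The sequence so produced is $g(w)$. There are at most $c^N$ lists, and
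$2k+1\leq 5\log n$. Hence \eqref{eqn_ball} gives
\[
|B(w,n)|\leq c^N\leq A^{(\log n)^{m+1}},\qquad\text{where } A=c^{\,5^{m+1}|S|}.\qedhere
\]
\end{proof}

\section{A generalization: contracting subautomata}\label{sec_general}

For an element $b$ of an automaton group $H$ and a finite word $v$ over $X$, the restriction
$b|_v\in H$ is defined by $b(vw)=b(v)\,b|_v(w)$. The group $H$ is \textit{contracting} if one finite
set $\mathcal{N}\subset H$ contains $b|_v$ for every $b\in H$ and all $v$ that are long enough
(depending on $b$). The next statement is the result of \cite[Section~4]{Bon12}.

\begin{theorem}[Bondarenko]
Suppose that a subautomaton $\B$ of an automaton $\A$ generates a contracting group $H$, that the
cycles outside $\B$ are pairwise disjoint, and that a path meets at most $m$ of them. Then the bound
of Theorem~\ref{thm_main} holds for the group generated by $\A$.
\end{theorem}
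\begin{proof}
Enlarge $\B$ to a finite subset of $H$ that contains $\mathcal{N}$ and is closed under inverses and
restrictions, and add a formal inverse of every state outside $\B$. Call the resulting automaton
$S$. Pass to the alphabet $X^L$, where $L$ is a large multiple of the product of $|\B|!$ and the
lengths of all cycles. Then $(bb')|_x\in\B$ for all $b,b'\in\B$ and $x\in X$, and the states outside
$\B$ behave as in Section~\ref{sec_proof}. Define the rank by counting only the loops outside $\B$,
so that it is at most $m$.

Call a letter $x$ \textit{stable} if for every $b\in H$ the sequence $b|_{x^j}$, $j\geq 0$, is
eventually constant. A letter $x$ read or written by a loop outside $\B$ is stable. Indeed, it is
the $|\B|!$-th power of a word in the old alphabet, so the map $b\mapsto b|_x$ is idempotent on $\B$.

We replace words by bracketed words. Put $T_0=S$ and $T_{k+1}=\B\sqcup(T_k\times T_k)$. A pair
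$(g,h)$ follows the rules \eqref{eqn_product}, except that for $g,h\in\B$ it goes to the single state
$(gh)|_x\in\B$. Every product of $2^k$ states of $S$ is represented in $T_k$. A \textit{jump} now
means an arrow that starts outside $\B$ and is not a loop.

Suppose that $g\in T_k\setminus\B$ has a loop, reading $x$ and writing $y$. Then $g$ contains no
bracket $(b,b')$ with $b,b'\in\B$, so it has an entry outside $\B$, and its arrows are those of an
ordinary word. The proof of Lemma~\ref{lemma_drop}, applied to the entries outside $\B$, shows that
all other arrows from $g$ decrease the rank. Moreover, $x$ and $y$ are stable. To see this, let $s$
be the leftmost entry outside $\B$, let $z$ be the letter written by its loop, and let $a\in H$ be
the product of the entries to the left of $s$. Then $a(z)=y$ and $a|_z=a$, so
$b|_{y^j}\,a=(ba)|_{z^j}$ is eventually constant for every $b\in H$. For $x$, apply the same argument
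to $g^{-1}$.

Next consider a run of consecutive steps of a pair $(g,h)$ during which neither half jumps. Each
half either stays in $\B$ or repeats its only loop. If both lie outside $\B$, the pair does not jump.
If both lie in $\B$, the pair jumps once and then stays in $\B$. If only $g$ lies in $\B$, it runs
through the states $g|_{y^j}$ for a stable letter $y$. If only $h$ lies in $\B$, its inverse runs
through the states $h^{-1}|_{x^j}$ for a stable letter $x$. An eventually constant orbit of a map
$\B\to\B$ changes fewer than $|\B|$ times, so in all cases the run contains at most $|\B|$ jumps of
the pair.

Let $N_r(k)$ be one plus the supremum of the number of jumps on a path in $T_k$ from a state of rank
at most $r$, and let $N_{-1}(k)=0$. Then $N_r(0)\leq |S|$. As in Lemma~\ref{lemma_jumps}, one of the
first $N_r(k)$ steps of each half is not a jump, and that half jumps at most $N_{r-1}(k)$ times
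afterwards. So from step number $N_r(k)$ on there are at most $2N_{r-1}(k)$ jumps of the halves,
which separate at most $2N_{r-1}(k)+1$ runs. Therefore
\[
N_r(k+1)\leq N_r(k)+2N_{r-1}(k)+|\B|\,\bigl(2N_{r-1}(k)+1\bigr),
\]
and $N_r(k)=O((k+1)^{r+1})$ by induction on $r$.

Finally, declare the type of $b\in\B$ to be $b$ itself; on reaching such a term of a list, apply $b$
to the rest of $w$. Counting lists as before gives $|B(w,2^k)|\leq (c+|\B|)^{N_m(k)}$.
\end{proof}

\section{An example}

\textbf{Hanoi graphs.} R.~Grigorchuk and Z.~\v{S}uni\'c \cite{GS} model the Hanoi Towers game on $p$
pegs by an automaton $\A_{(p)}$ over $X=\{1,\ldots,p\}$. Besides $e$, it has a state $a_{(ij)}$ for
each transposition $(i\,j)$. This state permutes $X$ by $(i\,j)$, goes to $e$ on the letters $i$ and
$j$, and has a loop on every other letter. Every state is its own inverse. For $p\geq 4$ the
automaton is not polynomial. The following bound is stated in \cite[Section~5]{Bon12}, with the proof
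written out for $p=4$; the related bound on the depth of words is proved for all $p$ in \cite{Bon14}.

\begin{theorem}[Bondarenko]
For every $p\geq 3$ there is a constant $A$ such that the Schreier graphs of $\A_{(p)}$ satisfy
$|B(w,n)|\leq A^{(\log n)^{p-2}}$ for all $w\in\xo$ and $n\geq 2$.
\end{theorem}
\begin{proof}
We show by induction on $k$ that, for all $p\geq 2$, a path from a word of length $2^k$ has fewer
than $2(2k+1)^{p-2}$ jumps. If $k=0$ or $p=2$, there is at most one jump. Let $p\geq 3$, and suppose
that a word of length $2^k$ follows a loop reading $x$. Then none of its entries has $x$ as an index,
and this remains so along the rest of the path. All later steps reading $x$ are therefore loops, and
deleting them leaves a path for the automaton on the other $p-1$ pegs. Hence fewer than
$2(2k+1)^{p-3}$ jumps come after a loop. As in Lemma~\ref{lemma_jumps}, a word of length $2^{k+1}$
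then makes fewer than
\[
2(2k+1)^{p-2}+4(2k+1)^{p-3}\leq 2(2k+3)^{p-2}
\]
jumps. It remains to count lists of types as in the proof of Theorem~\ref{thm_main}.
\end{proof}

\end{document}
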